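\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Var{\operatorname{Var}}
\def\Sph{\mathbb S^{d-1}}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Lorentzian Kernels and Optimal Measures for Multivariate Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk proved that the uniform measure on the sphere minimizes every rotationally invariant energy with a conditionally $n$-positive definite kernel. We extend this theorem to a strictly larger class of kernels, describe all the optimizers, and disprove the characterization that these authors conjectured. We then determine, for every $s>0$ and in every dimension, the distributions on the sphere which maximize the expected $s$-th power of the volume of a random simplex with $n\ge3$ independent vertices. For $s<2$ the only maximizer is the uniform measure. For $s>2$ every maximizer is uniform on the vertices of a regular simplex, whose dimension drops by one at each of an explicit sequence of exponents. This settles two further conjectures of the same authors.
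\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Whether optimizing an energy spreads mass uniformly over the sphere $\Sph\subset\mathbb R^d$ is a classical question, and for pairwise interactions it has a complete answer. The normalized surface measure $\sigma$ minimizes a rotationally invariant two-input energy exactly when the kernel is conditionally positive definite \cite{S,BHS}. The model example is due to Bj\"orck \cite{Bj}: the integral of $\|x-y\|^s$ is maximized by $\sigma$ if $0<s<2$, and by two antipodal points if $s>2$.

Much less is known about energies with $n\ge 3$ inputs,
\begin{equation}\label{e.energy}
I_K(\mu)=\int_\Omega\dots\int_\Omega K(x_1,\dots,x_n)\,d\mu(x_1)\dots d\mu(x_n),
\end{equation}
whose systematic study was begun by Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park, and Vlasiuk \cite{B1}. Their main theorem on the sphere \cite[Theorem 5.1]{B1} says that $\sigma$ minimizes $I_K$ if $K$ is rotationally invariant and \emph{conditionally $n$-positive definite}, i.e.\ conditionally positive definite in two of its variables whenever the others are fixed.

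This theorem misses the most natural multivariate analogues of the distance. These are the volume $A(x_1,\dots,x_n)$ of the simplex with vertices $x_1,\dots,x_n$, where $3\le n\le d+1$, and the volume $V(x_1,\dots,x_n)$ of the parallelepiped spanned by these vectors, where $2\le n\le d$. The best results on their powers that we know of are in \cite{B2}. The maximizers of $I_{A^2}$ are the balanced isotropic measures, and those of $I_{V^2}$ are the isotropic ones (see also \cite{CC}). For $s>2$, an orthonormal basis maximizes $I_{V^s}$, and in the case $n=d+1$ a regular simplex maximizes $I_{A^s}$. Three conjectures were left open:
\begin{enumerate}[(i)]
\item\label{c1} For rotationally invariant $K$, the measure $\sigma$ minimizes $I_K$ if and only if the two-input kernel obtained by integrating $n-2$ variables against $\sigma$ is conditionally positive definite \cite[Section 5]{B1}.
\item\label{c2} For $0<s<2$, the measure $\sigma$ maximizes $I_{A^s}$ and $I_{V^s}$ \cite[Section 1]{B2}. For $n=3$ and $s=1$ this concerns the expected area of a random triangle and the expected volume of a random parallelepiped \cite[Section 6.4]{B1}.
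\item\label{c3} For $s>2$, the maximizers of $I_{A^s}$ are discrete \cite[Section 2]{B2}. Their structure was left undetermined.
\end{enumerate}
In this paper we disprove \eqref{c1}, prove \eqref{c2} and \eqref{c3}, and find all the maximizers in both cases.

In Section \ref{sec:back} we define \emph{$n$-Lorentzian} kernels. These are nonnegative kernels whose two-variable slices have at most one positive eigenvalue. Section \ref{sec:fp} shows that their mixed energies satisfy inequalities of Alexandrov--Fenchel type. In Section \ref{sec:max} we deduce that the usual necessary condition for a maximizer is also sufficient, and we treat the case of equality.

Section \ref{sec:sph} contains the extension of \cite[Theorem 5.1]{B1}. By Theorem \ref{t.sph}, $\sigma$ maximizes every rotationally invariant $n$-Lorentzian energy, and the other maximizers are exactly the measures with the same first potential as $\sigma$. The earlier theorem is recovered by passing from $K$ to $C-K$. Proposition \ref{p.counter} disproves \eqref{c1} for all $n\ge3$ and $d\ge2$. In Section \ref{sec:small} we apply Theorem \ref{t.sph} to prove \eqref{c2}, with uniqueness (Theorem \ref{t.small}).

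Section \ref{sec:large} deals with $s>2$, where a different method is needed. Theorem \ref{t.large} states that the maximizers of $I_{A^s}$ are exactly the uniform measures on centered regular simplices with $m$ vertices, where $m$ maximizes
\begin{equation}\label{e.Em}
\mathcal E_m(s)=\frac{m!}{(m-n)!\,m^n}\Big(\frac m{m-1}\Big)^{(n-1)s/2}
\end{equation}
over $n\le m\le d+1$. As $s$ grows, $m$ passes through all the values $d+1,d,\dots,n$. For random triangles on $\mathbb S^2$, for example, the maximizers are
\[
\begin{array}{ll}
\text{the uniform measure,} & 0<s<2,\\
\text{the balanced isotropic measures \cite{B2},}\quad & s=2,\\
\text{the regular tetrahedra,} & 2<s<s_3,\\
\text{the equilateral triangles on great circles,}\quad & s>s_3,
\end{array}
\qquad s_3=\frac{\log(27/16)}{\log(9/8)}\approx4.44,
\]
and both kinds of simplices are optimal at $s=s_3$. The proof goes through a sharp bound for products of distances (Theorem \ref{t.prod}).

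Our Lorentzian kernels are continuous counterparts of the strongly log-concave, or Lorentzian, polynomials of Gurvits \cite{G}, Anari, Liu, Oveis Gharan, and Vinzant \cite{ALOV}, and Br\"and\'en and Huh \cite{BH}. The two basic lemmas about them are adapted from that literature, although we prove them in full. Lemma \ref{l.basic}(ii) corresponds to \cite[Theorem 1.7]{ALOV}. Lemma \ref{l.integrate} uses the argument known as trickling down \cite{O} or the Bochner method \cite{SvH}. The inequality in \eqref{c2}, without uniqueness, could also be derived by symmetrization from \cite[Corollary 1.8]{ALOV}, or for $s=1$ from the Brunn--Minkowski theory of zonoids \cite{Vi}. We have not seen this connection made before. The entropy argument of Section \ref{sec:large} appears to be new. It is inspired by the Moon--Moser inequalities for clique densities \cite{MM} and by the entropic approach to Tur\'an problems \cite{CY}.

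\section{Background and definitions}\label{sec:back}

We use the notation of \cite{B1}. Throughout, $\Omega$ is a compact metric space, and all kernels are continuous and symmetric. We write $\mathcal M(\Omega)$ for the finite signed Borel measures and $\PP(\Omega)$ for the probability measures. For $K:\Omega^n\to\mathbb R$, the potential $U_K^{\mu_1,\dots,\mu_k}$ is the function of $n-k$ variables obtained by integrating $k$ variables of $K$ against $\mu_1,\dots,\mu_k$. When $k=n$ it is a number, the mixed energy $I_K(\mu_1,\dots,\mu_n)$. A measure repeated $k$ times is written $\mu^k$. For $z\in\Omega^{n-2}$, the \emph{slice} $K_z$ is the kernel $K(z,\cdot,\cdot)$.

Mixed energies are weak-$*$ continuous on $\PP(\Omega)^n$. Finitely supported measures are dense in $\PP(\Omega)$, and so are measures of full support. A two-input kernel $H$ is \emph{positive definite} if $I_H(\eta)\ge0$ for all $\eta\in\mathcal M(\Omega)$, and \emph{conditionally positive definite} if this holds whenever $\eta(\Omega)=0$. We need the following first and second order conditions, which we state for maximizers.

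\begin{lemma}[{\cite[Theorem 4.1 and Corollary 4.10]{B1}}]\label{l.nec}
Let $\mu$ maximize $I_K$ over $\PP(\Omega)$. Then $U_K^{\mu^{n-1}}\le I_K(\mu)$ on $\Omega$, with equality on $\supp\mu$. If $\supp\mu=\Omega$, then $-U_K^{\mu^{n-2}}$ is conditionally positive definite.
\end{lemma}

Call a symmetric bilinear form $B$ \emph{hyperbolic} if it is not positive definite on any two-dimensional subspace. Considering the span of $e$ and $f$, we see that such a form satisfies
\begin{equation}\label{e.rcs}
B(e,f)^2\ge B(e,e)B(f,f)\quad\text{for all $f$, whenever } B(e,e)\ge0.
\end{equation}
A two-input kernel $H$ is called hyperbolic if the form $I_H(\cdot,\cdot)$ on $\mathcal M(\Omega)$ is hyperbolic. By approximation, this is the same as asking that every matrix $[H(x_i,x_j)]$ have at most one positive eigenvalue. The property is preserved under pointwise limits.

\begin{definition}
A kernel $K:\Omega^n\to[0,\infty)$ is $n$-Lorentzian if it is positive on a dense subset of $\Omega^n$ and all its slices $K_z$ are hyperbolic.
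\end{definition}

Recall that for $0<\theta<1$,
\begin{equation}\label{e.binom}
(1-t)^\theta=1-\sum_{k\ge1}b_kt^k\quad\text{uniformly on }[-1,1],\quad\text{where all } b_k>0.
\end{equation}

\begin{lemma}\label{l.basic}
\begin{enumerate}[(i)]
\item If $K$ is conditionally $n$-positive definite and $C>\max K$, then $C-K$ is $n$-Lorentzian.
\item If $K$ is $n$-Lorentzian and $0<\theta<1$, then $K^\theta$ is $n$-Lorentzian.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the form defined by each slice of $C-K$ is nonpositive on the hyperplane $\eta(\Omega)=0$. This hyperplane meets every two-dimensional subspace nontrivially.

For (ii), let $M$ be a symmetric matrix with nonnegative entries and at most one positive eigenvalue. We may discard its zero rows and columns. Then $q=M\mathbf 1/\langle M\mathbf 1,\mathbf 1\rangle^{1/2}$ has positive entries, and $qq^T-M$ is positive semidefinite by \eqref{e.rcs}. Hence $M_{ij}=q_iq_j(1-S_{ij})$, where $S$ is positive semidefinite. Since $S_{ii}\le1$, we have $|S_{ij}|\le 1$. By \eqref{e.binom} and the Schur product theorem, $[M_{ij}^\theta]$ is the rank one matrix $[q_i^\theta q_j^\theta]$ minus a positive semidefinite matrix. So it has at most one positive eigenvalue.
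\end{proof}

\section{First principles}\label{sec:fp}

A sum of hyperbolic forms need not be hyperbolic. It is the symmetry of $K$ that allows us to integrate out a variable.

\begin{lemma}\label{l.integrate}
Let $K$ be $n$-Lorentzian, $n\ge3$, and let $\mu\in\PP(\Omega)$ have full support. Then $U_K^\mu$ is $(n-1)$-Lorentzian.
\end{lemma}

\begin{proof}
The potential is positive on the projection of $\{K>0\}$ to $\Omega^{n-1}$, which is dense. It remains to show that for $z\in\Omega^{n-3}$ and any finite list of points $x_i$, the matrix $[U_K^\mu(z,x_i,x_j)]$ has at most one positive eigenvalue.

This is a closed condition on $\mu$, $z$, and the points, and it passes to sublists. So we may enlarge the list to $x_1,\dots,x_N$, $N\ge3$, and replace $\mu$ by $\sum_{i=1}^Nc_i\delta_{x_i}$ with all $c_i>0$. The set $\{K>0\}$ is open and dense. After a small perturbation of $(z,x_1,\dots,x_N)$, we may therefore assume that $K_{ijl}=K(z,x_i,x_j,x_l)$ is positive whenever $i,j,l$ are distinct.

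The matrix in question is now $H_{ij}=\sum_lc_lK_{ijl}$, and its off-diagonal entries are positive. For $f,g\in\mathbb R^N$ put
\[
p_i=\sum_jH_{ij}c_j,\qquad (Tf)_i=\frac1{p_i}\sum_jH_{ij}c_jf_j,\qquad (f,g)=\sum_ip_ic_if_ig_i .
\]
Then $T$ is an irreducible stochastic matrix, and $(f,Tg)=\sum_{i,j}H_{ij}c_ic_jf_ig_j$. Thus $T$ is self-adjoint and has as many positive eigenvalues as $H$.

Each form $B_l(f,g)=\sum_{i,j}K_{ijl}c_ic_jf_ig_j$ is hyperbolic. By symmetry of $K$, we have $B_l(\mathbf 1,\mathbf 1)=p_l$ and $B_l(\mathbf 1,f)=p_l(Tf)_l$. So \eqref{e.rcs} gives $p_l(Tf)_l^2\ge B_l(f,f)$. Multiplying by $c_l$ and summing, we get $(Tf,Tf)\ge(f,Tf)$. Every eigenvalue $\lambda$ of $T$ therefore satisfies $\lambda^2\ge\lambda$, as well as $|\lambda|\le1$. Hence the only positive eigenvalue is $1$, and it is simple by irreducibility.
\end{proof}

\begin{proposition}\label{p.AF}
Let $K$ be $n$-Lorentzian. Then $U_K^{\mu_1,\dots,\mu_{n-2}}$ is hyperbolic for all $\mu_1,\dots,\mu_{n-2}\in\PP(\Omega)$. Moreover, for $\mu,\nu\in\PP(\Omega)$, the mixed energies $a_k=I_K(\nu^k,\mu^{n-k})$ satisfy
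\begin{equation}\label{e.AF}
a_k^2\ge a_{k-1}a_{k+1}\quad(1\le k\le n-1),\qquad a_0^{n-1}a_n\le a_1^n,\qquad a_1^{n-2}a_n\le a_2^{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
All the assertions pass to weak-$*$ limits, so we may assume that the measures have full support. The first assertion follows by iterating Lemma \ref{l.integrate}. Applying \eqref{e.rcs} to the kernel $U_K^{\nu^{k-1},\mu^{n-k-1}}$ gives $a_k^2\ge a_{k-1}a_{k+1}$. All the $a_k$ are positive, so the ratios $a_{k+1}/a_k$ do not increase. This yields $a_n/a_0\le(a_1/a_0)^n$ and $a_n/a_1\le(a_2/a_1)^{n-1}$.
\end{proof}

\section{Maximizers of the energy functional}\label{sec:max}

For Lorentzian kernels, the first condition of Lemma \ref{l.nec} characterizes maximizers. No convexity assumption is needed.

\begin{theorem}\label{t.gen}
Let $K$ be $n$-Lorentzian, and let $\mu\in\PP(\Omega)$ satisfy $I_K(\mu)>0$. Then $\mu$ maximizes $I_K$ if and only if $U_K^{\mu^{n-1}}\le I_K(\mu)$ on $\Omega$.

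Suppose that $\mu$ is a maximizer with full support, and set $G=U_K^{\mu^{n-2}}$. Then every $\nu\in\PP(\Omega)$ satisfies
\begin{equation}\label{e.stab}
\frac{I_K(\nu)}{I_K(\mu)}\le\Big(\frac{I_G(\nu)}{I_G(\mu)}\Big)^{n-1}\le1,
\end{equation}
and the following are equivalent:
\begin{enumerate}[(a)]
\item $\nu$ maximizes $I_K$;
\item $\nu$ maximizes the two-input energy $I_G$;
\item $U_K^\nu=U_K^\mu$ on $\Omega^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{l.nec}. For sufficiency, take any $\nu\in\PP(\Omega)$ and define $a_k$ as in Proposition \ref{p.AF}. The bound on the potential gives $a_1\le a_0$. By \eqref{e.AF}, $I_K(\nu)=a_n\le a_0=I_K(\mu)$.

Now let $\mu$ be a maximizer with full support. Then $a_1=a_0$ by Lemma \ref{l.nec}. Since $I_G(\nu)=a_2$ and $I_G(\mu)=a_0$, the inequalities \eqref{e.stab} follow from \eqref{e.AF}. They show that (a) implies (b). If (c) holds, we can replace $\nu$ by $\mu$ in $I_K(\nu^n)$ one variable at a time, which gives (a).

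Assume (b) and put $\eta=\nu-\mu$. Then $a_0=a_1=a_2$, so
\begin{equation}\label{e.null}
I_K(\eta,\mu^{n-1})=0\quad\text{and}\quad I_K(\eta^2,\mu^{n-2})=0 .
\end{equation}
We show by downward induction that $U_K^{\eta,\mu^k}\equiv0$ for $k=n-1,\dots,0$. The first case is in \eqref{e.null}, and the last one is (c).

Suppose that the claim holds for $k+1$. For $z\in\Omega^{n-2-k}$, let $B_z$ be the form on $\mathcal M(\Omega)$ with kernel $U_K^{\mu^k}(z,\cdot,\cdot)$. It is hyperbolic by Proposition \ref{p.AF}, and $B_z(\eta,\mu)=0$ by the inductive hypothesis. If $B_z(\mu,\mu)=0$, then $B_z=0$, because its kernel is nonnegative and $\mu$ has full support. Otherwise, \eqref{e.rcs} shows that $B_z$ is negative semidefinite on the $B_z$-orthogonal complement of $\mu$.

In both cases $B_z(\eta,\eta)\le0$. By \eqref{e.null}, this continuous function of $z$ integrates to zero against $\mu^{n-2-k}$, so it vanishes identically. The Cauchy--Schwarz inequality on the complement of $\mu$, together with $B_z(\eta,\mu)=0$, now gives $B_z(\eta,\cdot)=0$. Testing against Dirac masses, we obtain $U_K^{\eta,\mu^k}\equiv0$.
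\end{proof}

\section{Multi-input energy on the sphere}\label{sec:sph}

Let $\Omega=\Sph$ with $d\ge2$. A kernel is \emph{rotationally invariant} if it depends only on the Gram matrix of its inputs. In this case $U_K^{\sigma^{n-1}}$ is constant, so Theorem \ref{t.gen} applies to $\mu=\sigma$.

\begin{theorem}\label{t.sph}
Let $K$ be a rotationally invariant $n$-Lorentzian kernel on $\Sph$, and let $G=U_K^{\sigma^{n-2}}$. Then $\sigma$ maximizes $I_K$ over $\PP(\Sph)$, and \eqref{e.stab} holds with $\mu=\sigma$. The energies $I_K$ and $I_G$ have the same maximizers, namely the measures $\nu$ with $U_K^\nu=U_K^\sigma$.
\end{theorem}

By Lemma \ref{l.basic}(i), this contains \cite[Theorem 5.1]{B1} and also identifies all the minimizers there. The extension is strict: $A^2$ and $V^2$ are Lorentzian by Lemma \ref{l.geo} below, whereas $-A^2$ and $-V^2$ are not conditionally $3$-positive definite \cite[Propositions 6.9 and 6.10]{B1}.

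For general kernels, the reduction to two inputs fails. In fact, no condition on the potential $U_K^\sigma$ alone can force $\sigma$ to be a minimizer.

\begin{proposition}\label{p.counter}
Let $n\ge3$ and $d\ge2$. There is a rotationally invariant polynomial kernel $Q$ such that $U_Q^\sigma\equiv0$, while $\sigma$ is not even a local minimizer of $I_Q$. For every kernel $K$ and all large $c$, the kernels $K$ and $K+cQ$ have the same potential with respect to $\sigma$, but $\sigma$ does not minimize $I_{K+cQ}$.
\end{proposition}

\begin{proof}
Put $M(x)=xx^T-\frac1dI$, and let $Q$ be the average over all permutations of the variables of
\[
-\langle x_1,M(x_2)\cdots M(x_{n-1})x_n\rangle .
\]
Both $x$ and $M(x)$ have mean zero with respect to $\sigma$, so $U_Q^\sigma\equiv0$. Therefore, for $e\in\Sph$ and $0<t\le1$,
\[
I_Q\big((1-t)\sigma+t\delta_e\big)=t^nQ(e,\dots,e)=-t^n(1-1/d)^{n-2}<0=I_Q(\sigma).
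\]
The last assertion follows by comparing $\sigma$ with $\delta_e$.
\end{proof}

Thus conjecture \eqref{c1} is false, and it remains false if $U_K^{\sigma^{n-2}}$ is required to be strictly positive definite. We do not offer a necessary and sufficient condition in its place. In particular, Theorem \ref{t.sph} is not claimed to cover the kernels treated by semidefinite programming in \cite{B2}.

\section{Geometric kernels with small exponents}\label{sec:small}

From now on, $3\le n\le d+1$ for the kernel $A$, and $2\le n\le d$ for the kernel $V$.

\begin{lemma}\label{l.geo}
For $0<s\le2$, the kernels $A^s$ and $V^s$ are $n$-Lorentzian on $\Sph$.
\end{lemma}

\begin{proof}
Both kernels are positive on a dense set. By Lemma \ref{l.basic}(ii), it suffices to consider $s=2$. Fix $z=(z_1,\dots,z_{n-2})$. For $V$, let $\bar x$ be the component of $x$ orthogonal to all the $z_i$. For $A$, let $\bar x$ be the component of $x-z_1$ orthogonal to all the $z_i-z_1$. In either case the slice of the squared volume is
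\[
c(z)\big(\|\bar x\|^2\|\bar y\|^2-\langle\bar x,\bar y\rangle^2\big),\qquad c(z)\ge0 .
\]
This is a kernel of rank at most one minus a positive definite kernel, so it is hyperbolic.
\end{proof}

\begin{theorem}\label{t.small}
For $0<s\le2$, the measure $\sigma$ maximizes $I_{A^s}$ and $I_{V^s}$ over $\PP(\Sph)$. If $0<s<2$, then $\sigma$ is the only maximizer of $I_{A^s}$, and $\nu$ maximizes $I_{V^s}$ if and only if $\frac12(\nu(B)+\nu(-B))=\sigma(B)$ for all Borel sets $B$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{l.geo} and Theorem \ref{t.sph}. Now let $s<2$, let $\nu$ be a maximizer, and put $\eta=\nu-\sigma$. By Theorem \ref{t.sph}, the potential of $\eta$ vanishes identically.

For $A^s$, this means that $\int\dist(x,E)^s\,d\eta(x)=0$ whenever $E$ is the affine hull of $n-1$ affinely independent points of the sphere. Every $(n-2)$-dimensional affine subspace through a point $y$ of the open unit ball is of this form. The average of $\dist(x,E)^s$ over all such subspaces through $y$ is a positive constant times $\|x-y\|^s$. Hence $\int\|x-y\|^s\,d\eta(x)=0$ in the open ball, and by continuity on the sphere. By \eqref{e.binom} with $\theta=s/2$,
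\[
0=\iint(1-\langle x,y\rangle)^{s/2}\,d\eta(x)\,d\eta(y)=-\sum_{k\ge1}b_k\Big\|\int x^{\otimes k}\,d\eta(x)\Big\|^2 .
\]
All the moments of $\eta$ vanish, so $\eta=0$.

For $K=V^s$, rotational invariance shows that $U_K^{\sigma^{n-2}}(x,y)$ is a positive constant times $(1-\langle x,y\rangle^2)^{s/2}$. The same expansion shows that all the moments of $\eta$ of even order vanish, i.e.\ the even part of $\nu$ is $\sigma$. Conversely, $V$ is even in each variable, so $I_{V^s}(\nu)$ depends only on the even part of $\nu$.
\end{proof}

\section{Large exponents and regular simplices}\label{sec:large}

\subsection{Statement of the results}
Let $n\ge3$. We write $\tau_m$ for the uniform probability measure on any set of $m$ unit vectors with pairwise inner products $-1/(m-1)$. These are the vertices of a regular simplex centered at the origin, and they exist in $\Sph$ exactly when $m\le d+1$. For $m\ge n$, define
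\[
s_m=\frac2{n-1}\cdot\frac{\log\frac{m+1}{m+1-n}-n\log\frac{m+1}m}{\log\frac{m^2}{m^2-1}} .
\]

\begin{lemma}\label{l.sm}
The sequence $s_m$ decreases strictly to $n$. With $\mathcal E_m$ as in \eqref{e.Em}, the difference $\mathcal E_m(s)-\mathcal E_{m+1}(s)$ has the sign of $s-s_m$.
\end{lemma}

\begin{proof}
Put $y_m=\log\frac m{m-1}$ and $T(y)=-\sum_{k=1}^{n-1}\log(1-k+ke^{-y})$ for $0\le y\le y_n$. Then $\log\mathcal E_m(s)=\frac{(n-1)s}2y_m-T(y_m)$, and $\frac{n-1}2s_m$ is the slope of the chord of $T$ over $[y_{m+1},y_m]$. It remains to note that $T'(y)=\sum_{k=1}^{n-1}k/(k-(k-1)e^y)$ is strictly increasing and $T'(0)=\binom n2$.
\end{proof}

\begin{theorem}\label{t.large}
Let $3\le n\le d+1$, $s>2$, and $c_n=\sqrt n/(n-1)!$. Then
\[
\max_{\mu\in\PP(\Sph)}I_{A^s}(\mu)=c_n^s\max_{n\le m\le d+1}\mathcal E_m(s),
\]
and the maximizers are exactly the measures $\tau_m$ for which $m$ attains the maximum on the right. Thus, if $n\le d$, the measure $\tau_{d+1}$ is optimal for $2<s\le s_d$, the measure $\tau_m$ with $n<m\le d$ is optimal for $s_m\le s\le s_{m-1}$, and $\tau_n$ is optimal for $s\ge s_n$.
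\end{theorem}

We shall deduce this from a bound for products of distances which does not involve the dimension. For unit vectors in any Hilbert space, set
\[
w(x,y)=1-\langle x,y\rangle=\tfrac12\|x-y\|^2,\qquad W_s(x_1,\dots,x_n)=\prod_{i<j}w(x_i,x_j)^{s/n}.
\]
Counting the $n$-tuples of distinct vertices gives $I_{W_s}(\tau_m)=\mathcal E_m(s)$.

\begin{theorem}\label{t.prod}
Let $n\ge3$ and $s>n$. For every $d$ and every $\mu\in\PP(\Sph)$,
\begin{equation}\label{e.prod}
I_{W_s}(\mu)\le\max_{m\ge n}\mathcal E_m(s).
\end{equation}
Equality holds if and only if $\mu=\tau_m$ for some $m$ which attains the maximum.
\end{theorem}

The maximum in \eqref{e.prod} exists by Lemma \ref{l.sm}. The proof has two parts. We bound the energy of an optimal measure by a function of the eigenvalues of its second moment matrix, and we show that this function is largest when the nonzero eigenvalues are equal. We begin with the second part.

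\subsection{An extremal problem for eigenvalues}
For $s>2$, put $q=(n-1)(s-2)/2>0$ and
\[
F(t)=q\log(1+t)+\sum_{k=1}^{n-2}\log(1-kt),\qquad 0\le t\le\frac1{n-1}.
\]
A direct computation shows that
\begin{equation}\label{e.FE}
F\Big(\frac1{m-1}\Big)=\log\mathcal E_m(s),\qquad m\ge n.
\end{equation}

\begin{lemma}\label{l.eig}
Let $\lambda$ maximize $\sum_{i=1}^d\lambda_iF(\lambda_i)$ subject to $0\le\lambda_i\le\frac1{n-1}$ and $\sum_i\lambda_i=1$. Then the nonzero coordinates of $\lambda$ are equal. Consequently, the maximum is $\log\mathcal E_m(s)$ for some $m\ge n$.
\end{lemma}

\begin{proof}
Let $g(t)=tF(t)$. Then
\[
\psi(t):=-g'''(t)=\frac q{(1+t)^2}+\frac{2q}{(1+t)^3}+\sum_{k=1}^{n-2}\Big(\frac{k^2}{(1-kt)^2}+\frac{2k^2}{(1-kt)^3}\Big)>0,
\]
so $g'$ is strictly concave. Let $x$ be the largest coordinate and $r$ its multiplicity. Suppose that some coordinate $y$ satisfies $0<y<x$.

We may move a little mass from $x$ to $y$, so $g'(y)\le g'(x)$. By strict concavity of $g'$, this forces $g''(y)>0$. If there were two coordinates $y,y'$ in $(0,x)$, then $g(y+\varepsilon)+g(y'-\varepsilon)$ would be strictly convex near $\varepsilon=0$, contrary to maximality. Hence there is only one, and $rx+y=1$.

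Since $1<(r+1)x\le(r+1)/(n-1)$, we have $r\ge n-1$. Therefore $x<1/r\le1/(n-1)$. So we may replace every copy of $x$ by $x-\varepsilon$, and $y$ by $y+r\varepsilon$, for small $\varepsilon$ of either sign. This gives
\begin{equation}\label{e.crit}
g'(x)=g'(y)\quad\text{and}\quad rg''(y)+g''(x)\le0 .
\end{equation}
Taylor's formula for $g'$, at $y$ and at $x$, together with $g'(x)=g'(y)$, yields
\[
(x-y)g''(y)=\int_y^x(x-t)\psi(t)\,dt,\qquad (x-y)g''(x)=-\int_y^x(t-y)\psi(t)\,dt .
\]
As $rx+y=1$, it follows that
\[
(x-y)\big(rg''(y)+g''(x)\big)=\int_y^x\big(1-(r+1)t\big)\psi(t)\,dt .
\]

Put $c=r-1$, so that $c\ge n-2\ge1$ and $cx<1$. For $-1\le k\le c$, the ratio $(1-ct)/(1-kt)$ is positive and nonincreasing on $[y,x]$. Hence so is $\chi(t)=(1-ct)^3\psi(t)$. The factor $1-(r+1)t$ changes sign from plus to minus at $t_0=1/(r+1)\in(y,x)$. Therefore the last integral is at least
\[
\chi(t_0)\int_y^x\frac{1-(r+1)t}{(1-ct)^3}\,dt=\chi(t_0)\,\frac{cy\,(x-y)^2}{(1-cx)^2(1-cy)^2}>0 .
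\]
This contradicts \eqref{e.crit}. So the nonzero coordinates all equal $1/r$ with $r\ge n-1$, and \eqref{e.FE} finishes the proof.
\end{proof}

\subsection{Products of distances}
Fix $s>n$, write $W=W_s$, and put $\kappa=\frac sn\binom n2>\binom n2$. Let $\mu\in\PP(\Sph)$ have support $\Omega$. We call $\mu$ \emph{extremal} if $I_W(\mu)>0$ and
\[
I_W(\phi_\#\nu)\le I_W(\mu)
\]
for every $\nu\in\PP(\Omega)$ and every continuous map $\phi$ from $\Omega$ to the unit sphere of a Hilbert space. Here $\phi_\#\nu$ is the image of $\nu$ under $\phi$.

Given such a measure, let $(X_1,\dots,X_n)$ be a random tuple with density $W/I_W(\mu)$ with respect to $\mu^n$. It is exchangeable, and its first $k$ entries have the continuous density
\[
\rho_k=U_W^{\mu^{n-k}}/I_W(\mu)
\]
with respect to $\mu^k$. The logarithms of $\rho_k(X_1,\dots,X_k)$ and of $w(X_1,X_2)$ are integrable, since $\rho_k$ is bounded and $\rho_2\le Cw^{s/n}$.

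The key observation is that the pair density $\rho_2$ is itself the kernel $w$ of another configuration on a sphere. That configuration competes with $\mu$, and this determines $\rho_2$.

\begin{lemma}\label{l.pair}
If $\mu$ is extremal, then $\int x\,d\mu(x)=0$, and $\rho_1=1$ and $\rho_2=w$ almost everywhere.
\end{lemma}

\begin{proof}
The measure $\mu$ maximizes $I_W$ over $\PP(\Omega)$. By Lemma \ref{l.nec}, $\int\rho_2(x,y)\,d\mu(y)=\rho_1(x)=1$ on $\Omega$, and $-\rho_2$ is conditionally positive definite there. Write any $\eta\in\mathcal M(\Omega)$ as $t\mu+\eta_0$ with $\eta_0(\Omega)=0$. Then $I_{1-\rho_2}(\eta)=-I_{\rho_2}(\eta_0)\ge0$. So $1-\rho_2$ is positive definite, and it equals $1$ on the diagonal. Hence there is a continuous map $\phi$ from $\Omega$ to the unit sphere of a Hilbert space such that $w(\phi(x),\phi(y))=\rho_2(x,y)$.

By extremality and two applications of Jensen's inequality,
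\begin{align*}
0\ge\log\frac{I_W(\phi_\#\mu)}{I_W(\mu)}&\ge\log\EE\prod_{i<j}\Big(\frac{\rho_2(X_i,X_j)}{w(X_i,X_j)}\Big)^{s/n}
\ge\kappa\,\EE\log\frac{\rho_2(X_1,X_2)}{w(X_1,X_2)}\\
&\ge-\kappa\log\EE\frac{w(X_1,X_2)}{\rho_2(X_1,X_2)}\ge-\kappa\log I_w(\mu)=-\kappa\log\Big(1-\Big\|\int x\,d\mu\Big\|^2\Big)\ge0 .
\end{align*}
Thus equality holds throughout. It follows that $\int x\,d\mu=0$ and that $w=\rho_2$ almost everywhere on $\{\rho_2>0\}$. Both functions are nonnegative and have integral $1$, so they agree almost everywhere.
\end{proof}

\begin{proposition}\label{p.ext}
Every extremal measure $\mu$ satisfies \eqref{e.prod}. If equality holds, then $\mu=\tau_m$ for some $m\ge n$.
\end{proposition}

\begin{proof}
Passing to a subspace, we may assume that $\Omega$ spans $\mathbb R^d$. Choose orthonormal coordinates $x^{(1)},\dots,x^{(d)}$ in which $\int xx^T\,d\mu$ is diagonal. Its diagonal entries $\lambda_i$ are positive and sum to $1$.

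\smallskip\noindent\emph{Step 1: moments.} By Lemma \ref{l.pair}, $X_1$ has law $\mu$, which is centered, and $(X_1,X_2)$ has density $1-\langle x,y\rangle=\frac12\|x-y\|^2$. Hence
\begin{equation}\label{e.mom}
\EE\big(X_1^{(i)}\big)^2=\lambda_i,\qquad \EE X_1^{(i)}X_2^{(i)}=-\lambda_i^2,\qquad \EE\frac{\big(X_1^{(i)}-X_2^{(i)}\big)^2}{\|X_1-X_2\|^2}=\lambda_i .
\end{equation}
In particular, $0\le\EE\big(\sum_{j=1}^nX_j^{(i)}\big)^2=n\lambda_i(1-(n-1)\lambda_i)$, so $\lambda_i\le1/(n-1)$.

Put $L=\EE\log w(X_1,X_2)$. For positive numbers $\beta_1,\dots,\beta_d$, let $w_\beta(x,y)=\frac12\sum_i\beta_i(x^{(i)}-y^{(i)})^2$. The ratio $w_\beta/w$ is the average of the $\beta_i$ with weights $(x^{(i)}-y^{(i)})^2/\|x-y\|^2$. By concavity of the logarithm and the last identity in \eqref{e.mom},
\begin{equation}\label{e.beta}
\EE\log w_\beta(X_1,X_2)\ge L+\sum_i\lambda_i\log\beta_i .
\end{equation}
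For $\beta_i=1/(1+\lambda_i)$, the first two identities give $\EE w_\beta(X_1,X_2)=1$. So the left side of \eqref{e.beta} is nonpositive for this choice, and
\begin{equation}\label{e.L}
L\le\sum_i\lambda_i\log(1+\lambda_i).
\end{equation}

\smallskip\noindent\emph{Step 2: entropy.} Let $h_k=\EE\log\rho_k(X_1,\dots,X_k)$. Then $h_0=h_1=0$ and $h_n=\kappa L-\log I_W(\mu)$. Fix $0\le k\le n-2$, and put
\[
Z=(X_3,\dots,X_{k+2}),\qquad J_k=h_{k+2}-2h_{k+1}+h_k .
\]
(The number $J_k$ is the conditional mutual information of $X_1$ and $X_2$ given $Z$.) Consider the function $\rho_{k+1}(x,z)\rho_{k+1}(y,z)/\rho_k(z)$, taken to be zero where $\rho_k(z)=0$. It is the joint density of two conditionally independent copies of $X_1$ given $Z$, together with $Z$. Jensen's inequality therefore gives
\begin{align}
\EE\log w_\beta(X_1,X_2)-J_k&=\EE\log\frac{w_\beta(X_1,X_2)\,\rho_{k+1}(X_1,Z)\,\rho_{k+1}(X_2,Z)}{\rho_k(Z)\,\rho_{k+2}(X_1,X_2,Z)}\notag\\
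&\le\log\int w_\beta(x,y)\frac{\rho_{k+1}(x,z)\rho_{k+1}(y,z)}{\rho_k(z)}\,d\mu^{k+2}
=\log\sum_i\beta_i\,\EE\Var\big(X_1^{(i)}\mid Z\big).\label{e.DV}
\end{align}
The expected conditional variance is at most the mean square error of any predictor based on $Z$. With $t_i=\lambda_i/(1-(k-1)\lambda_i)$, the identities \eqref{e.mom} give
\[
\EE\Var\big(X_1^{(i)}\mid Z\big)\le\EE\Big(X_1^{(i)}+t_i\sum_{j=3}^{k+2}X_j^{(i)}\Big)^2=\lambda_i-\frac{k\lambda_i^3}{1-(k-1)\lambda_i}=\lambda_iv_k(\lambda_i),
\]
where
\[
v_k(t)=\frac{(1+t)(1-kt)}{1-(k-1)t}>0\quad\text{for }0\le t\le\frac1{n-1}.
\]
Choose $\beta_i=1/v_k(\lambda_i)$. Then the right side of \eqref{e.DV} is nonpositive, and \eqref{e.beta} yields
\begin{equation}\label{e.J}
J_k\ge L-\sum_i\lambda_i\log v_k(\lambda_i).
\end{equation}

\smallskip\noindent\emph{Step 3: summation.} By telescoping,
\[
h_n=\sum_{k=0}^{n-2}(n-1-k)J_k\quad\text{and}\quad\prod_{k=0}^{n-2}v_k(t)^{n-1-k}=(1+t)^{\binom n2-n+1}\prod_{k=1}^{n-2}(1-kt).
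\]
We insert \eqref{e.J}, and then use \eqref{e.L} together with $\kappa>\binom n2$ and $\kappa-n+1=q$:
\begin{align*}
\log I_W(\mu)=\kappa L-h_n&\le\Big(\kappa-\binom n2\Big)L+\sum_i\lambda_i\sum_{k=0}^{n-2}(n-1-k)\log v_k(\lambda_i)\\
&\le\sum_i\lambda_iF(\lambda_i).
\end{align*}
Lemma \ref{l.eig} now gives \eqref{e.prod}.

\smallskip\noindent\emph{Step 4: equality.} Suppose that equality holds in \eqref{e.prod}. Then $\lambda_i=1/d$ for all $i$ by Lemma \ref{l.eig}, so $d\ge n-1$. Moreover, \eqref{e.L} is an equality. Hence $L=\log(1+1/d)=\log\EE w(X_1,X_2)$, and so $w(X_1,X_2)=1+1/d$ almost surely. The density of $(X_1,X_2)$ is positive off the diagonal, and $\Omega$ is the support of $\mu$. By continuity, $\langle x,y\rangle=-1/d$ for all distinct $x,y\in\Omega$. Finally, for each $x\in\Omega$,
\[
0=\int\langle x,y\rangle\,d\mu(y)=\mu(\{x\})-\frac{1-\mu(\{x\})}d .
\]
Thus $\mu(\{x\})=1/(d+1)$, and $\mu=\tau_{d+1}$.
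\end{proof}

\begin{proof}[Proof of Theorem \ref{t.prod}]
Fix $N\ge n$. By compactness, $I_W$ attains a positive maximum among the probability measures on $\mathbb S^{N-1}$ with at most $N$ points in their support. Any $N$ unit vectors of a Hilbert space have an isometric copy in $\mathbb S^{N-1}$, so the maximizing measure is extremal. By Proposition \ref{p.ext}, the bound \eqref{e.prod} holds for all finitely supported probability measures on the unit sphere of any Hilbert space. By weak-$*$ approximation, it holds for all compactly supported ones.

It follows that a measure $\mu\in\PP(\Sph)$ which attains the bound is extremal. So $\mu=\tau_m$ by Proposition \ref{p.ext}. Since $I_W(\tau_m)=\mathcal E_m(s)$, equality holds exactly for the optimal values of $m$.
\end{proof}

\subsection{Volumes of simplices}
The link with volumes is the inequality of Veljan and Korchm\'aros \cite{K}. We include a short proof.

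\begin{lemma}\label{l.VK}
For all $s>0$ we have $A^s\le c_n^sW_s$. Equality holds if the points are the vertices of a regular simplex, or if two of them coincide. In particular, $I_{A^s}(\tau_m)=c_n^s\mathcal E_m(s)$.
\end{lemma}

\begin{proof}
The standard basis $e_1,\dots,e_n$ of $\mathbb R^n$ forms a regular simplex of volume $c_n$. Let $H$ be the hyperplane of vectors whose coordinates sum to zero. Let $R:H\to\mathbb R^d$ be the linear map with $R(e_i-e_j)=x_i-x_j$, and put $M=R^*R$. Then $A^2=c_n^2\det M$, and we may assume that $M$ is invertible.

The unit vectors $f_{ij}=(e_i-e_j)/\sqrt2$ satisfy $\sum_{i<j}f_{ij}f_{ij}^T=\frac n2I$ on $H$. By concavity of the logarithm,
\[
\sum_{i<j}\log w(x_i,x_j)=\sum_{i<j}\log\langle Mf_{ij},f_{ij}\rangle\ge\sum_{i<j}\langle(\log M)f_{ij},f_{ij}\rangle=\frac n2\log\det M .
\]
This is the required inequality. For a regular simplex, $M$ is a multiple of the identity and equality holds. If two points coincide, both sides of the inequality in the lemma vanish.
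\end{proof}

\begin{proof}[Proof of Theorem \ref{t.large}]
Put $s^*=s_{d+1}>n$, and first let $s\ge s^*$. By Lemma \ref{l.sm}, the maximum of $\mathcal E_m(s)$ over all $m\ge n$ is attained at some $m\le d+1$. Lemma \ref{l.VK} and Theorem \ref{t.prod} give
\[
I_{A^s}(\mu)\le c_n^sI_{W_s}(\mu)\le c_n^s\max_{n\le m\le d+1}\mathcal E_m(s),
\]
with equality exactly for the stated measures. In particular, at $s=s^*$ the only maximizers in $\PP(\Sph)$ are the measures $\tau_{d+1}$.

Now let $2<s<s^*$. By Lemma \ref{l.sm}, the only optimal value of $m$ in the range $n\le m\le d+1$ is $d+1$. The kernel $A^2$ is a polynomial of degree at most two in each variable, and $\tau_{d+1}$ has the same first and second moments as $\sigma$. So $\tau_{d+1}$ maximizes $I_{A^2}$ by Theorem \ref{t.small}. Write $s=2(1-\theta)+\theta s^*$ with $0<\theta<1$. By H\"older's inequality,
\[
I_{A^s}(\mu)\le I_{A^2}(\mu)^{1-\theta}I_{A^{s^*}}(\mu)^\theta\le c_n^s\,\mathcal E_{d+1}(2)^{1-\theta}\mathcal E_{d+1}(s^*)^\theta=c_n^s\,\mathcal E_{d+1}(s)=I_{A^s}(\tau_{d+1}).
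\]
Equality forces $\mu$ to maximize $I_{A^{s^*}}$, so $\mu=\tau_{d+1}$. The explicit ranges of $s$ in the statement follow from Lemma \ref{l.sm}.
\end{proof}

\begin{thebibliography}{ALOV}

\bibitem[ALOV]{ALOV} N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, \emph{Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid}, arXiv:1811.01816.

\bibitem[B1]{B1} D. Bilyk, D. Ferizovi\'c, A. Glazyrin, R. Matzke, J. Park, O. Vlasiuk, \emph{Potential theory with multivariate kernels}, arXiv:2104.03410.

\bibitem[B2]{B2} D. Bilyk, D. Ferizovi\'c, A. Glazyrin, R. Matzke, J. Park, O. Vlasiuk, \emph{Optimal measures for multivariate geometric potentials}, arXiv:2303.14258.

\bibitem[Bj]{Bj} G. Bj\"orck, \emph{Distributions of positive mass, which maximize a certain generalized energy integral}, Ark. Mat. \textbf{3} (1956), 255--269.

\bibitem[BHS]{BHS} S. Borodachov, D. Hardin, E. Saff, \emph{Discrete Energy on Rectifiable Sets}, Springer, 2019.

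\bibitem[BH]{BH} P. Br\"and\'en, J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem[CC]{CC} J. Cahill, P. Casazza, \emph{Optimal Parseval frames: total coherence and total volume}, preprint, 2019.

\bibitem[CY]{CY} T.-W. Chao, H.-H. H. Yu, \emph{When entropy meets Tur\'an: new proofs and a hypergraph Tur\'an theorem}, preprint, 2024.

\bibitem[G]{G} L. Gurvits, \emph{On multivariate Newton-like inequalities}, in: Advances in Combinatorial Mathematics, Springer, 2009, 61--78.

\bibitem[K]{K} G. Korchm\'aros, \emph{Una limitazione per il volume di un simplesso $n$-dimensionale avente spigoli di date lunghezze}, Atti Accad. Naz. Lincei Rend. \textbf{56} (1974), 876--879.

\bibitem[MM]{MM} J. W. Moon, L. Moser, \emph{On a problem of Tur\'an}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{7} (1962), 283--286.

\bibitem[O]{O} I. Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders Part I: Descent of spectral gaps}, Discrete Comput. Geom. \textbf{59} (2018), 293--330.

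\bibitem[S]{S} I. J. Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem[SvH]{SvH} Y. Shenfeld, R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem[V]{Vi} R. A. Vitale, \emph{Expected absolute random determinants and zonoids}, Ann. Appl. Probab. \textbf{1} (1991), 293--300.

\end{thebibliography}

\end{document}
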